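# The 2-closure of a solvable permutation group in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time algorithm that computes the 2-closure of a solvable permutation group, solving a problem of Ponomarenko and Vasil'ev. The algorithm works for all groups whose nonabelian composition factors have bounded order. We also determine, up to finitely many exceptions, which simple groups occur as composition factors of these closures.

## 1. Introduction

The *$k$-closure* $G^{(k)}$ of $G\le\mathrm{Sym}(\Omega)$ is the largest permutation group with the same orbits as $G$ on $\Omega^k$. The *2-closure problem* asks for generators of $G^{(2)}$, given generators of $G$. It reduces to graph isomorphism, so it can be solved in quasipolynomial time [1]. The recent preprint [8] gives the bound $|\Omega|^{O(\log|\Omega|)}$ for graph isomorphism.

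Polynomial-time algorithms are known for nilpotent groups (Ponomarenko [13]), groups of odd order (Evdokimov and Ponomarenko [6]), supersolvable groups (Ponomarenko and Vasil'ev [15]), $\frac32$-transitive groups (Vasil'ev and Churikov [23]) and rank 3 groups (Skresanov [22]). For $k\ge3$, the $k$-closure of a solvable group is solvable [12] and can be computed in time $|\Omega|^{O(k)}$ [16]. For $k\ge4$, more general restrictions on composition factors also pass to the closure [14].

The case of solvable groups with $k=2$ is posed in [15] as "a challenging problem". The obstacle identified there is that $G^{(2)}$ can have composition factors that are neither cyclic nor alternating [20]. We solve this problem.

Let $\mathcal G_b$ be the class of finite groups whose nonabelian composition factors have order at most $b$. It is closed under subgroups, quotients and extensions, and $\mathcal G_1$ is the class of solvable groups.

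**Theorem A.** *Fix $b$. The 2-closure of a permutation group $G\in\mathcal G_b$ can be computed in deterministic polynomial time. For $k\geq3$, its $k$-closure can be computed in time $|\Omega|^{O(k)}$.*

**Theorem B.** *There is a constant $c=c(b)$ such that, for $G\in\mathcal G_b$, every nonabelian composition factor of $G^{(2)}$ of order greater than $c$ is $\mathrm{Alt}(q)$ with $q$ a prime power, or $\mathrm{PSL}_n(r)$. Conversely, every simple group in these two families occurs for some transitive solvable $G$.*

**Theorem C.** *Let $G=V\rtimes G_0\in\mathcal G_b$ be an affine group of sufficiently large degree $q$, where $G_0$ is a primitive linear group. If $G$ is not 2-transitive, then $G^{(2)}=G$ or $G^{(2)}\le \mathrm{A\Gamma L}_1(q)$.*

The starting point is Skresanov's proof that the 2-closure of a large primitive rank 3 subgroup of $\mathrm{A\Gamma L}_1(q)$ is again one-dimensional [21]. He fixes the socle by the Praeger–Saxl theorem and then excludes possible overgroups by comparing subdegrees. We make this comparison in arbitrary rank (Section 3), and again inside the chief factors of an arbitrary closure (Section 5). As in [15], the algorithm computes a part of the closure with restricted composition factors and then adds the remaining simple factors.

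The proofs use the classification of finite simple groups. We do not estimate the constants, and we do not settle the 2-closure problem for arbitrary groups.

## 2. Tools

Fix $b$. "Large" means larger than a constant depending on $b$, and implied constants may depend on $b$. Logarithms have base 2, groups act on the right, and $\uparrow$ denotes the wreath product in product action. We use standard permutation group algorithms [19], the O'Nan–Scott theorem [5], and the following results.

**(F1)** [11, 2, 3] Fix $a$. Given a coset of a permutation group in $\mathcal G_a$ and a colouring of $\Omega^k$, the colour-preserving elements of the coset can be found in time $|\Omega|^{O(k)}$.

**(F2)** [2] There is $\beta=\beta(b)$ such that a group in $\mathcal G_b$ of degree $m$ has order at most $\beta^m$, and at most $m^\beta$ if it is primitive.

**(F3)** [17, Theorem 2] Suppose a primitive group is neither 2-transitive nor almost simple, and preserves no nontrivial Cartesian decomposition. Then it has the same socle as its 2-closure. The condition on decompositions holds for affine groups with linearly primitive stabilizer, and for groups of simple diagonal type [18, Theorem 4.1].

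**(F4)** [4] For primitive groups of degree $m$ not containing $\mathrm{Alt}(m)$, the proportion of subsets with trivial stabilizer tends to 1 as $m\to\infty$.

**(F5)** [10] Suppose an almost simple primitive group of large degree has an abelian regular subgroup $V$. Then either it contains the alternating group, or $V$ is cyclic and the group lies in $\mathrm{P\Gamma L}_n(r)$ acting on projective points.

**(F6)** [7, 9] A nonabelian simple group $T$ satisfies $|\mathrm{Aut}\,T|\le|T|^2$, and $\mathrm{Out}\,T$ is solvable of order $O(\log|T|)$. Let $T$ be large and of Lie type, with algebraic rank $\ell$ and field parameter $r$. (For Suzuki and Ree groups the field has $r^2$ elements.) Then:

- Nontrivial projective representations outside the defining characteristic have degree at least $r^{\varepsilon\ell}$, for an absolute $\varepsilon>0$. For $\mathrm{PSL}_n(r)$ the degree is at least $(r^n-1)/(4(r-1))$.
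- Semisimple elements have order at most $(r+1)^\ell$. In $\mathrm{PGL}_n(r)$ they have order at most $(r^n-1)/(r-1)$.
- In an absolutely irreducible projective representation in the defining characteristic $p$, a Sylow $p$-subgroup fixes a unique projective point. The stabilizer of this point is parabolic.

We also use Scott's lemma: a subdirect product of nonabelian simple groups is a direct product of diagonal subgroups with disjoint supports.

## 3. Linear groups with the same orbits

Let $V$ be an $\mathbb F_p$-space of dimension $d$, and put $q=p^d$ and $\lambda=\log q$. Primitive linear groups are understood to be irreducible. By Clifford's theorem, $V$ is homogeneous for each normal subgroup of such a group.

**Lemma 1.** *Let $X\le \mathrm{GL}(V)$ be primitive and let $Z$ be a maximal abelian normal subgroup. Let $T_1,\dots,T_t$ be the simple quotients of the components of $X$. Then $\mathbb F_p[Z]$ is a field, $t\le\log d$, and*
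$$\log|X:Z|\le O(\log^2 2d)+2\sum_i\log|T_i|.$$

*Proof.* Homogeneity shows that $\mathbb F_p[Z]$ is a field. Hence $Z$ is a cyclic $p'$-group, semiregular on nonzero vectors. The group $X^0=C_X(Z)$ has index at most $d$ and contains all components. An absolutely irreducible constituent of $V$ for the product of the components is a tensor product of $t$ modules of dimension at least 2. So $t\le\log d$.

Let $P$ be the Fitting subgroup of $X^0$. Its characteristic abelian subgroups lie in $Z$, so $Z(P)=Z$ and $P$ has class at most 2. Elements of distinct cosets of $Z$ in $P$ are eigenvectors, with distinct characters, for conjugation by $P$ on $\mathrm{End}_{\mathbb F_p[Z]}(V)$. Thus $|P:Z|\le d^2$, and $P$ has $2^{O(\log^2 2d)}$ automorphisms that are trivial on $Z$. The bound follows because $X^0/Z$ acts faithfully on the generalized Fitting subgroup of $X^0$. ∎

**Theorem 2.** *Let $G\le K\le\mathrm{GL}(V)$ have the same orbits on $V$, where $G\in\mathcal G_b$ is primitive and $q$ is large. Then one of the following holds:*

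1. *$K=G$;*
2. *$K\le\Gamma\mathrm L_1(q)$ for some field structure on $V$;*
3. *$K$ has a normal subgroup $\mathrm{SL}_n(r)$ acting naturally on $V$, with $n\ge2$ and $r^n=q$.*

*Proof.* **Step 1: small components.** Suppose that $\log|L/Z(L)|<\lambda^{1/4}$ for every component $L$ of $K$. Let $Z$ be a maximal abelian normal subgroup of $K$, and put $F=\mathbb F_p[Z]$ and $m=\dim_FV$. If $m=1$, then (2) holds, so assume $m\ge2$. Lemma 1 gives $\log|K:Z|\le\lambda^{1/3}$.

We count vectors fixed by elements $x$ of prime order, one coset $Zx\ne Z$ at a time.

Suppose $x$ is $F$-linear. The normal subgroup $\langle x^K\rangle Z$ is generated by $Z$ and at most $\lambda^{1/3}$ conjugates of $x$. It acts by scalars on the common fixed space of these conjugates. If that space were nonzero, homogeneity would make the subgroup abelian, contrary to the choice of $Z$. Hence $x$ fixes at most $q2^{-\lambda^{2/3}}$ vectors. Counting eigenvalues shows that at most $d$ elements of $Zx$ fix a nonzero vector.

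Suppose $x$ has prime order $s$ and is not $F$-linear. Then it fixes $|F|^{m/s}$ vectors. An element $zx$ has prime order only if $z$ has norm 1 over the fixed field of $x$, and there are at most $2|F|^{1-1/s}$ such $z$. So the coset contributes at most $2|F|^{(m+1)/2}\le2q^{3/4}$ vectors.

The total is at most $2^{\lambda^{1/3}}(dq2^{-\lambda^{2/3}}+2q^{3/4})<q-1$. Thus $K$ has a regular orbit. This is also a $G$-orbit, so $K=G$.

**Step 2: a bound on orbit lengths.** We may now assume that $K$ has a component $L$ whose simple quotient $T$ satisfies $\log|T|\ge\lambda^{1/4}$. The module $V$ is homogeneous for the product of all components, and hence for $L$. Write $V=W\otimes_EU$, where $W$ is an irreducible $L$-module and $E=\mathrm{End}_L(W)$. Elements of $LC_K(L)$ have the form $l\otimes u$.

Let $C$ be the intersection of $LC_K(L)$ with a maximal abelian normal subgroup of $G$, and put $\omega=|G:C|$. Since $\log|T|\le\lambda^2$, Lemma 1 and (F6) give
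$$\omega\le2^{O(\log^2\lambda)}.$$
Every $K$-orbit on $V$ is a union of at most $\omega$ orbits of $C$. Let $\bar C$ be the image of $C$ in $T$, which is a cyclic $p'$-group. Mapping $w\otimes u$ to $\langle w\rangle$ in the projective space $\mathbb P(W)$ over $E$, we obtain:
$$\text{every $T$-orbit on $\mathbb P(W)$ has length at most }\omega|\bar C|.\tag{1}$$

**Step 3: identifying $T$.** Suppose $T=\mathrm{Alt}(a)$. Landau's bound $2^{O(\sqrt{a\log a})}$ on element orders gives $\omega|\bar C|\le2^{o(a)}$. Choose $s\in\{3,5\}\setminus\{p\}$. The group $L$ contains an elementary abelian subgroup of order $s^{\lfloor a/s\rfloor}$. This subgroup has a regular orbit on $W$: take a vector with a nonzero entry in each irreducible summand. The corresponding projective point has cyclic stabilizer in this subgroup. So its orbit has length at least $s^{\lfloor a/s\rfloor-1}$, contradicting (1).

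Thus $T$ has Lie type, with parameters $r,\ell$ as in (F6). Since $\log|T|=O((\ell\log r)^2)$, both $\omega$ and $d$ are $(r^\ell)^{o(1)}$. By (F6), the defining characteristic is $p$.

Let $\mathcal O\subseteq\mathbb P(W)$ be the orbit consisting of the points fixed by Sylow $p$-subgroups. Its stabilizers are proper parabolic subgroups, so $|\mathcal O|\ge r^u$, where $u$ is the dimension of the unipotent radical. In the root systems one has $u\ge\max(\ell+1,2\ell-2)$, except for point and hyperplane stabilizers in $\mathrm{PSL}_{\ell+1}(r)$. Outside these exceptions, $r^u/(r+1)^\ell$ is at least $r^{0.3\ell}$ if $\ell\ge20$, and at least $r/2^{20}$ otherwise. Both bounds contradict (1).

Hence $T=\mathrm{PSL}_n(r)$, the group $L$ is a quotient of $\mathrm{SL}_n(r)$, and we may identify $\mathcal O$ with $\mathbb P(\mathbb F_r^n)$. Put $\nu=(r^n-1)/(r-1)$, so that $|\bar C|\le\nu$.

**Step 4: $W$ is the natural module.** Let $w_1,w_2$ span distinct points of $\mathcal O$, and let $S<\mathrm{SL}_n(r)$ be the stabilizer of $\langle w_1+w_2\rangle$. Its index is at most $\omega\nu$.

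We claim that $S$ is reducible on $\mathbb F_r^n$. For $n=2$, Dickson's classification shows that proper irreducible subgroups have order $O(r^{3/2})$, which is too small. For $n\ge3$, choose a hyperplane through the two corresponding points of $\mathbb P(\mathbb F_r^n)$. All transvections with this axis fix $w_1$ and $w_2$, so they lie in $S$. If $S$ were irreducible, it would contain all transvections for $n$ independent axes. These generate $\mathrm{SL}_n(r)$, which proves the claim.

Stabilizers of subspaces of dimension between 2 and $n-2$ have index at least $r^{2n-4}>\omega\nu$. Therefore $S$ has index at most $\omega$ in a point or hyperplane stabilizer $Q\rtimes\mathrm{GL}_{n-1}(r)$, where $|Q|=r^{n-1}$. For $n\ge3$, the group $SQ/Q$ contains $\mathrm{SL}_{n-1}(r)$, since by (F6) the latter has no proper subgroup of index at most $\omega$. For $n=2$, the group $S$ induces more than $\sqrt r$ scalars on $Q$. In either case $S$ acts irreducibly on $Q$ over $\mathbb F_p$. As $|Q|>\omega$, it contains $Q$, and hence a Sylow $p$-subgroup.

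Thus $\langle w_1+w_2\rangle\in\mathcal O$. The union of the 1-spaces in $\mathcal O$ is therefore a submodule, so $\mathcal O=\mathbb P(W)$. Comparing $p$-parts in $|\mathbb P(W)|-1=\nu-1$ gives $|E|=r$. Then $\dim_EW=n$ and $L=\mathrm{SL}(W)$.

**Step 5: $V=W$.** Otherwise take a tensor $v=w_1\otimes u_1+w_2\otimes u_2$ of rank 2. Let $D$ be the stabilizer in $C$ of $W\otimes\langle u_1,u_2\rangle$. Any element of $C$ carrying one vector of $v^L$ to another lies in $D$. Hence $|v^L|\le\omega|D|$.

Being semiregular, $D$ is faithful on this subspace. It is generated there by some $l\otimes u$, with semisimple $l\in\mathrm{GL}_n(r)$ and $u\in\mathrm{GL}_2(r)$. If $n\ge3$, then $|D|\le\nu(r^2-1)$, while $|v^L|=(r^n-1)(r^n-r)$. If $n=2$, then $|D|\le r^2-1$, while $|v^L|=r(r^2-1)$. Both cases contradict $\omega=(r^{n-1})^{o(1)}$. So $V=W$, and (3) holds. ∎

*Proof of Theorem C.* By (F3), $G^{(2)}=V\rtimes K$, where $K$ and $G_0$ have the same orbits on $V$. Apply Theorem 2. Its third case would make $G$ 2-transitive. ∎

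## 4. Primitive permutation groups

For fields $E\le F$, we write $\mathrm{SL}(F/E)$, $\mathrm{A\Gamma L}(F/E)$, and so on, for the groups of $F$ regarded as an $E$-space.

**Lemma 3.** *Let $R\in\mathcal G_b$ be 2-transitive on a large set $\Delta$. Then $|\Delta|=q=p^d$, and $R$ lies in exactly one conjugate $A$ of $\mathrm{A\Gamma L}_1(q)$. Identify $\Delta$ with $F=\mathbb F_q$ accordingly. Every group $K$ with $R\le K\le\mathrm{Sym}(\Delta)$ satisfies one of the following:*

- *$K\le A$;*
- *$K\ge\mathrm{Alt}(\Delta)$ (alternating type);*
- *$\mathrm{ASL}(F/E)\le K\le\mathrm{A\Gamma L}(F/E)$ for a proper subfield $E$ (linear type).*

*Proof.* Almost simple groups in $\mathcal G_b$ have bounded order, so Burnside's theorem gives $R=V\rtimes R_0$. The group $R_0$ is transitive on nonzero vectors, hence linearly primitive. By Lemma 1 it has a cyclic normal subgroup of order greater than $\sqrt q$. This subgroup spans a field $F$ of order $q$, so $A$ exists.

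Suppose an overgroup of $R$ is affine with socle $V'$. The $p$-group $V$ centralizes a nonidentity element of $V'$. Since $V$ is self-centralizing in $\mathrm{Sym}(\Delta)$ and minimal normal in $R$, we get $V'=V$.

Suppose $R_0$ normalizes a field $E\subseteq\mathrm{End}(V)$. Then at least $(q-1)/d^2>\sqrt q$ elements of $R_0\cap F$ centralize $E$. So $F$ centralizes $E$, and $E\subseteq F$. This proves uniqueness. Together with Theorem 2, it also settles the case of affine $K$.

If $K$ is almost simple and does not contain $\mathrm{Alt}(\Delta)$, then (F5) makes $V$ a Singer cycle of prime order $q$ in some $\mathrm{P\Gamma L}_n(r)$. Its normalizer there has order at most $2q\log q<|R|$, a contradiction. ∎

The field $F$ can be found in polynomial time by trying the elements of $R_0$ as generators.

Fix a sufficiently large constant $c_0\ge b$, and call the groups in $\mathcal G_{c_0!}$ *tame*.

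**Lemma 4.** *Let $P\in\mathcal G_b$ be primitive. In polynomial time one can identify its domain with a power $\Delta^k$, $k\ge1$, and find groups $\widehat R$ and $\Lambda$ such that*
$$P^{(2)}\le\widehat R\uparrow\Lambda.$$
*Here $\Lambda$ is tame and $P$ is transitive on the $k$ coordinates. Moreover, either $\widehat R$ is tame, or the following holds:*

*$(*)$ $|\Delta|>c_0$, $\widehat R=\mathrm{Sym}(\Delta)$, and the stabilizer in $P$ of a coordinate induces a 2-transitive group on it.*

*Proof.* We begin with an observation. Let $X\le X'$ be primitive of large degree $m$, with $X\in\mathcal G_b$. If they have the same orbits on subsets of size less than $m/2$, then $X=X'$. Indeed, (F2) excludes $X'\ge\mathrm{Alt}(m)$, and then (F4) gives a regular orbit of $X'$ on such subsets.

*The decomposition.* Suppose $P=V\rtimes P_0$ is affine. For each $v\ne0$, take the spans of the connected components of the linear matroid on $v^{P_0}$. They form an invariant direct decomposition of $V$, which refines every invariant decomposition having $v$ in a summand. Choose one with the most summands (compare [6]). The stabilizer of a summand $\Delta$ is then linearly primitive on it.

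Suppose $P$ has nonabelian socle, with simple factors isomorphic to $T$. By O'Nan–Scott, a point stabilizer in the socle is a product either of subgroups of the individual factors, or of diagonal subgroups of disjoint subproducts $T^i$. This gives a computable invariant decomposition $\Delta^k$. Since $|T|\le b$, either $|\Delta|\le c_0$, or $i$ is large and the group induced on $\Delta$ is primitive of simple diagonal type.

In both cases, let $R$ be the group induced on a coordinate by its stabilizer. Label the coordinates so that $P\le R\uparrow\mathrm{Sym}(k)$. The closure preserves the Hamming graph on $\Delta^k$, so it lies in $\mathrm{Sym}(\Delta)\uparrow\mathrm{Sym}(k)$. Pairs differing in one coordinate then show that $P^{(2)}\le R^{(2)}\uparrow\mathrm{Sym}(k)$.

*The group $\Lambda$.* A pair of points determines the set of coordinates where they differ. So the groups induced by $P$ and $P^{(2)}$ on the coordinates have the same orbits on subsets. They therefore have the same block systems, and corresponding primitive sections have the same orbits on subsets. By the observation, sections of degree greater than $c_0$ coincide. Let $\Lambda$ be the iterated wreath product of the sections induced by $P$, with those of degree at most $c_0$ replaced by symmetric groups.

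*The group $\widehat R$.* If $|\Delta|\le c_0$ or $R$ is 2-transitive, take $\widehat R=\mathrm{Sym}(\Delta)$. Two cases remain.

Suppose $R$ is affine of degree $q=p^d$. Then $R^{(2)}$ is tame by Theorem C, and we compute it. If its zero stabilizer $K$ differs from $R_0$, then $K\le\Gamma\mathrm L_1(q)$ and $K$ has no regular orbit. Nonidentity elements of $K$ fix at most $\sqrt q$ vectors, so $|K|\ge\sqrt q$. Comparing orbit lengths gives $|R_0|\ge|K\cap\mathbb F_q^\times|\ge\sqrt q/d$. Hence $|R_0\cap\mathbb F_q^\times|\ge\sqrt q/d^2>q^{1/3}$.

Thus, for some $g\in R_0$, the group $K$ is semilinear of dimension at most 2 over the field $\mathbb F_p[g]$. By (F2) we can try every $g$. For each suitable $g$, test the at most $dq^2$ invertible semilinear maps. Those preserving all $R_0$-orbits generate $K$ together with $R_0$.

Finally, suppose $R$ has simple diagonal type. By (F3), $R^{(2)}\le T^i.(\mathrm{Out}\,T\times\mathrm{Sym}(i))$. The pair consisting of the base point and the coset of $(t_1,\dots,t_i)$ determines, equivariantly, the partition of the indices by equality of the $t_j$. Hence $R$ and $R^{(2)}$ have the same orbits on sets of fewer than $i/2$ indices. By the observation, they induce the same primitive group on the indices. Take its full preimage as $\widehat R$. This group is tame, and it is computable because $|T|\le b$. ∎

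## 5. The large composition factors

In Sections 5–7, let $G\le\mathrm{Sym}(\Omega)$ belong to $\mathcal G_b$, and put $H=G^{(2)}$. Then
$$H=H_{\alpha,\alpha'}\,G\qquad\text{for all }\alpha,\alpha'\in\Omega.\tag{2}$$

Choose a maximal chain of block systems on each $G$-orbit. The blocks are the nodes of an $H$-invariant forest, whose roots have depth 0. The stabilizer in $G$ of a non-leaf node acts primitively on its children. The stabilizer in $H$ induces a subgroup of the 2-closure of this action. Lemma 4 therefore gives a computable overgroup $\widehat H\ge H$. It is the direct product, over the orbits, of iterated wreath products of the groups $\widehat R\uparrow\Lambda$.

From now on, a *coordinate* means one of the $k$ copies of $\Delta$ at a node satisfying $(*)$. Its depth is that of the node. We regard coordinates as disjoint sets permuted by $\widehat H$. The groups $G$, $H$ and $\widehat H$ have the same orbits on the set of coordinates. Write $X_\Delta$ for the setwise stabilizer of $\Delta$ in $X$, and $X^\Delta$ for the induced group.

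Lemma 3 applies to $G^\Delta\le H^\Delta$. If $H^\Delta$ is nonsolvable, it has exactly one nonabelian composition factor $T_\Delta$, namely $\mathrm{Alt}(\Delta)$ or $\mathrm{PSL}(F/E)$. Conjugation gives a homomorphism $\pi_\Delta:H_\Delta\to\mathrm{Aut}\,T_\Delta$. We write $|\Delta|=q=p^d$. In linear type we also write $|E|=r$, $q=r^n$ and $\nu=(q-1)/(r-1)$.

Let $H_\ell$ consist of the elements of $H$ that fix all nodes of depth at most $\ell$, stabilize every coordinate of depth $\ell$, and act evenly on each such coordinate. Put $H_{-1}=H$. Fix a chief series of $H$ refining the normal series $(H_\ell)$. This chief series is used only in the analysis.

Put $c=(c_0+2)!$. A *wild factor* is a simple direct factor $T$, with $|T|>c$, of a nonabelian chief factor $N/M$ in this series. A coordinate $\Delta$ is *attached* to $T$ if:

- $\pi_\Delta(M_\Delta)=1$ and $T\le N_\Delta M/M$;
- the induced map $N_\Delta M/M\to\mathrm{Aut}\,T_\Delta$ restricts to an isomorphism $\theta_\Delta:T\to T_\Delta$.

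A coordinate is attached to at most one wild factor. Indeed, the conditions determine $N/M$, and anything commuting with $T$ has trivial image. Consequently $H_\Delta$ normalizes $T$, and the family $(\theta_\Delta)$ is $H$-equivariant.

If $H_{\ell+1}\le M<N\le H_\ell$, a coordinate of depth $\ell$ attached to $T$ is a *source* of $T$. Note that $N$ stabilizes every source of $T$.

**Lemma 5.** *Every wild factor has a source.*

*Proof.* Let $H_{\ell+1}\le M<N\le H_\ell$. Since $H/H_0$ is tame, $\ell\ge0$. On $H_\ell$, let $\pi$ be the product of the maps $\pi_\Delta$ of depth $\ell$. Its kernel acts on the children of each node of depth $\ell$ as a tame group. The subgroup fixing all these children acts on the coordinates of depth $\ell+1$, together with their orientations, as a tame group. Thus $(\ker\pi)/H_{\ell+1}$ is tame, and $\pi(N)/\pi(M)$ is nonsolvable.

For $X\in\{M,N\}$, the last term of the derived series of $\pi(X)$ is a subdirect product of those $T_\Delta$ with $\pi_\Delta(X)\ne1$. The group obtained from $M$ is a proper normal subgroup of the one obtained from $N$. By Scott's lemma, some $\Delta$ has $\pi_\Delta(M)=1\ne\pi_\Delta(N)$. This $\Delta$ is a source of one simple factor of $N/M$, and $H$ permutes these factors transitively. ∎

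This proves the first assertion of Theorem B.

Let $\Delta$ be attached to $T$, and let $Q_T\le\mathrm{Aut}\,T$ be the group induced by the stabilizer of $T$ in $G$. It belongs to $\mathcal G_b$ and, via $\theta_\Delta$, contains $\pi_\Delta(G_\Delta)$. Put $Q_T^0=Q_T$ in alternating type, and $Q_T^0=Q_T\cap\mathrm{P\Gamma L}_n(r)$ in linear type. Apply Lemma 3 to $Q_T^0$, or in linear type to its preimage in $\mathrm{A\Gamma L}(F/E)$. We obtain:
$$Q_T^0\text{ is induced by a subgroup of the copy of }\mathrm{A\Gamma L}_1(q)\text{ containing }G^\Delta.\tag{3}$$
Hence $|Q_T|\le\gamma$, where $\gamma=dq^2$ in alternating type and $\gamma=2d\nu$ in linear type.

The next lemma is the second comparison of subdegrees.

**Lemma 6.** *Let $N/M=T_1\times\dots\times T_m$ be a chief factor consisting of wild factors, and let $\Delta$ be any coordinate. Then $N_\Delta M/M=S_1\times\dots\times S_m$, where for each $j$ either $S_j=T_j$, or $T_j=\mathrm{Alt}(q)$ and $S_j$ is a point stabilizer.*

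*Proof.* Let $T\cong T_j$, let $q,d,\nu,\gamma$ refer to a source of $T$, and put $\kappa=\beta\gamma$. We first prove a claim.

*If $S\le T$ and $|T:S\cap S^t|\le\kappa$ for all $t\in T$, then $S=T$, or $T$ is alternating and $S$ is a point stabilizer.*

In alternating type, $\kappa<\binom q3$. By [5, Theorem 5.2A], $S$ lies between the pointwise and setwise stabilizers of a set of at most two points. If there are two points, moving them to a disjoint pair gives an index at least $\binom q2\binom{q-2}2>\kappa$.

In linear type, suppose $1<a=|T:S|\le\kappa$. By (F6), $a\ge\nu/4$ and the permutation character has $O(d)$ irreducible constituents, counted with multiplicity. The rank is therefore $O(d^2)$. Some orbit on pairs has length at least $a^2/O(d^2)$. This exceeds $\kappa$ because $\nu>\sqrt q$. The claim follows.

Since $q>c_0$, each $S$ allowed by the claim is simple of order greater than $\kappa^2$. Also, $T$ has a conjugacy class of size greater than $\kappa$: take a long cycle or a Singer element.

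Let $B$ be the node of $\Delta$, and put $A=H_BM/M$. Let $I$ be an $A$-orbit on the indices, and put $U=\prod_{j\in I}T_j$. Let $\rho:N_{H/M}(U)\to\mathrm{Aut}\,U$ be conjugation, and identify $U$ with $\rho(U)$.

For $h\in U$, equation (2) gives $H/M=(A\cap A^h)(GM/M)$. The first factor normalizes $U$. By (F2), the normalizer of $U$ in $GM/M$ induces at most $\kappa^{|I|}$ automorphisms of $U$. Dedekind's law now gives
$$|U:U\cap\rho(A\cap A^h)|\le\kappa^{|I|}\qquad(h\in U).\tag{4}$$

Put $X=U\cap\rho(A)$, and let $S_j$ be its projection to $T_j$. These projections are conjugate under $A$. By (4),
$$\prod_{j\in I}|T_j:S_j\cap S_j^{h_j}|\le\kappa^{|I|}$$
for all choices of $h_j\in T_j$. So each $S_j$ is as in the claim. By Scott's lemma, $X$ is a product of diagonals, all of the same length. Length at least 2 would give $|U:X|\ge|S_j|^{|I|/2}>\kappa^{|I|}$. Hence $X=\prod_{j\in I}S_j$.

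The group $A\cap U$ is an $A$-invariant normal subgroup of $X$, so it is $1$ or $X$. If it is $1$, then $A\cap A^h$ centralizes $h$ for every $h\in U$. Choosing every $h_j$ in a class of size greater than $\kappa$ contradicts (4). Thus $X\le A$. The projection of $A\cap(N/M)$ to $U$ lies in $X$. Taking all orbits $I$, we get $N_BM/M=\prod_jS_j$.

Finally, $N_B$ permutes the coordinates of $B$ as a tame group, and no $S_j$ is tame. So the kernel of this action still maps onto $\prod_jS_j$. ∎

**Lemma 7.** *If $H^\Delta$ is nonsolvable and $|T_\Delta|>c$, then $\Delta$ is attached to a wild factor.*

*Proof.* Choose the chief factor $N/M$ with $\pi_\Delta(M_\Delta)=1\ne\pi_\Delta(N_\Delta)$. It has $T_\Delta$ as a section, so its simple factors are wild. By Lemma 6, exactly one $S_j$ maps isomorphically onto $T_\Delta$. The group $H_\Delta$ normalizes $S_j$, and hence $T_j$.

Suppose $S_j=\mathrm{Alt}(q-1)<T_j=\mathrm{Alt}(q)$. Then $G_\Delta$ acts on the $q-1$ points moved by $S_j$ as it acts on $\Delta$, that is, 2-transitively. But by (3), applied to a source of $T_j$, the induced group has order at most $d(q-1)$. This is impossible, so $S_j=T_j$. ∎

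## 6. Markings

Choose $c_1\ge c_0$ so that $\mathrm{Alt}(q)$ and all $\mathrm{PSL}_n(r)$ with $r^n=q$, $n\ge2$, have order greater than $c$ whenever $q>c_1$. Call a coordinate *big* if its size exceeds $c_1$. All coordinates attached to one wild factor have the same size. Call the factor *big* if they are big. By Lemma 7, each big coordinate either has solvable $H^\Delta$ or is attached to a big factor.

A *mark* on a big coordinate $\Delta$ is a bijection $\Delta\to\mathbb F_q$, taken modulo one of two groups:

- modulo $\mathrm{A\Gamma L}_1(q)$, giving a *field mark*;
- modulo $\langle(0\;1)\rangle$, giving an *order mark*.

By Lemma 3, $G^\Delta$ preserves exactly one field mark, which we call *standard*. Order marks are needed because $\mathrm{Alt}(\Delta)$ is transitive on them, while it need not be transitive on field marks.

A *marking* assigns a mark to every big coordinate, with the kind of mark constant on $G$-orbits. The group $\widehat H$ acts on markings.

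**Lemma 8.** *Given markings $\mu,\mu'$, the set $H(\mu,\mu')=\{h\in H:\mu^h=\mu'\}$ can be computed in polynomial time. Moreover, $H(\mu,\mu)\in\mathcal G_{c_1!}$.*

*Proof.* The set is empty unless the kinds of marks agree, so assume that they do. In the wreath product description of $\widehat H$, identify each big $\Delta$ with $\mathbb F_q$. The identity maps define a marking $\mu_*$ of the given kinds. Its stabilizer $X$ in $\widehat H$ is obtained by replacing each big $\mathrm{Sym}(\Delta)$ by $\mathrm{A\Gamma L}_1(q)$ or $\langle(0\;1)\rangle$. Thus $X\in\mathcal G_{c_1!}$.

Working down the forest, and choosing the permutation on each coordinate freely, we find $w,w'\in\widehat H$ with $\mu_*^w=\mu$ and $\mu_*^{w'}=\mu'$. Apply (F1) to $w^{-1}Xw'$, colouring $\Omega^2$ by the $G$-orbits. ∎

We can also put marks on a big factor $T$ itself.

- If $T$ is alternating, a *mark of $T$* is a mark on its natural permutation domain.
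- If $T$ is linear, a *mark of $T$* is a Singer subgroup. Singer subgroups of $\mathrm{PSL}(F/E)$ correspond bijectively to fields $F'$ of order $q$ with $E\subset F'\subset\mathrm{End}_E(F)$. These in turn correspond to the images of the standard mark under $\mathrm{GL}(F/E)$. The group $T$ is transitive on them, because $\det:F^\times\to E^\times$ is onto.

In both cases $\theta_\Delta$ converts a mark of $T$ into a mark on each attached coordinate $\Delta$. So a family $(\mu_T)$ of marks of the big factors, with kind constant on each chief factor, defines a marking. On big coordinates with solvable $H^\Delta$ we use the standard marks, which $H$ permutes among themselves by Lemma 3. This construction is $H$-equivariant.

The standard marks of all coordinates attached to $T$ come from a single mark of $T$. Indeed, by (3) each of them gives a mark preserved by $Q_T^0$, whereas $G_\Delta$ preserves only one field mark on $\Delta$. Call this mark of $T$ *standard*, and let $Y_T$ be its stabilizer in $T$.

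**Lemma 9.** *Let $T\le N/M$ be a big factor with source $\Delta$. Let $J\le H$ contain the full preimage of $Y_T$ in $N$. Given $J$, $\Delta$ and the type of $\Delta$ (including $E$), one can compute the following in polynomial time.*

1. *The coordinates $\Delta'$ attached to $T$.*
2. *In alternating type, the isomorphisms $\sigma=\theta_\Delta^{-1}\theta_{\Delta'}:T_\Delta\to T_{\Delta'}$.*
3. *In linear type, each such $\sigma$ up to conjugation of $T_\Delta$ by an element of the cyclic group*
$$\langle x\rangle=\{y\in F^\times:y^{r-1}\in E\}.$$

*Proof.* Let $\Delta'$ be big. We claim that $\Delta'$ is attached to $T$ if and only if $\pi_\Delta$ is trivial on the pointwise stabilizer of $\Delta'$ in $J_\Delta$. This condition can be tested in polynomial time. It is necessary by equivariance.

For sufficiency, let $X$ be the stabilizer of $\Delta'$ in the preimage of $T$ in $N$. Let $X_0$ be the kernel of $X$ on $\Delta'$. By Lemma 6, $S=XM/M$ is either $T$ or a point stabilizer in $\mathrm{Alt}(q)$. So $S$ is simple and $S\cap Y_T\ne1$. If $X_0$ maps onto $S$, an element of $X_0$ over a nonidentity element of $S\cap Y_T$ violates the condition.

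Otherwise $X_0\le M$. As $X$ is subnormal in $H_{\Delta'}$, the group $S$ is then the unique nonabelian composition factor of $H^{\Delta'}$. Thus $\pi_{\Delta'}(M_{\Delta'})=1\ne\pi_{\Delta'}(X)$. By Lemma 7, $\Delta'$ is attached to a factor of $N/M$. This factor must be $T$, since the others commute with $S$. This proves (1).

Now let $\Delta'$ be attached to $T$. Then $S=T$, so $D=J_\Delta\cap J_{\Delta'}$ induces at least $Y_T$ on $T$. The isomorphism $\sigma$ commutes with the actions of $D$.

In alternating type, $Y_T=\mathrm{A\Gamma L}_1(q)\cap\mathrm{Alt}(q)$ is transitive and has trivial centralizer in $\mathrm{Sym}(q)$. Hence $\sigma$ comes from the unique $D$-equivariant bijection $\Delta\to\Delta'$. We find it by trying the images of one point.

In linear type, identify both coordinates with $F$ through their standard marks. Then $\sigma$ is an automorphism of $\mathrm{PSL}(F/E)$ preserving the standard Singer subgroup $\Sigma$. There are at most $2dq$ such automorphisms. They are generated by $\Gamma\mathrm L_1(q)$ and, for $n\ge3$, inverse transposition with respect to the trace form. Search them for a $D$-equivariant one, $\sigma'$. Then $\sigma'\sigma^{-1}$ centralizes the image of $Y_T$.

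This automorphism acts on $\Sigma$ as $y\mapsto y^{\pm p^j}$, with $0\le j<d$ and the minus sign allowed only for $n\ge3$. We have $|\Sigma|=\nu/\gcd(n,r-1)$. For $n\ge3$ this exceeds $\sqrt q+1$, and for $n=2$ the order of $p$ modulo $|\Sigma|$ is $d$. So trivial action on $\Sigma$ forces $j=0$ and the plus sign. Hence $\sigma'\sigma^{-1}$ is conjugation by some $y\in F^\times$.

The image of $Y_T$ also contains the class of a map $v\mapsto av^r$ of determinant 1. Commuting with this map modulo scalars means that $y^{r-1}\in E$. ∎

## 7. Proof of Theorem A

It suffices to solve the following problem in polynomial time:

> Given $J$ with $G\le J<H$, find an element of $H\setminus J$.

Starting with $J=G$, we repeat this until nothing new is found. There are at most $\log(|\Omega|!)$ rounds.

The procedure below makes a bounded number of guesses, each among polynomially many possibilities. We try them all, abandoning any branch on which a step cannot be carried out. Every element produced comes from Lemma 8 and so lies in $H$. We therefore only need to show that correct guesses succeed.

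Let $N/M$ be the lowest factor in the chief series with $N\not\le J$, so that $M\le J$. Guess $\ell$ with $H_{\ell+1}\le M<N\le H_\ell$.

**Step 1: a marking.** For $j>\ell$ we have $H_j\le J$, so we can compute $H_j$ as the kernel of an action of $J$. The sources of the big alternating factors inside $H_{\ell+1}$ are precisely the big coordinates $\Delta$, of some depth $j>\ell$, on which $H_j$ induces $\mathrm{Alt}(\Delta)$. Lemma 9 applies to these factors.

Process these sources in turn. If a source has no mark yet, choose an order mark on it and use Lemma 9 to copy it to all coordinates attached to the same factor. Give all remaining big coordinates their standard marks. The resulting marking $\mu$ comes from a family $(\mu_T)$.

We need the following form of the Frattini argument.

**Claim.** *For every $h\in N$ there is $h'\in hM$ such that $\mu^{h'}$ agrees with $\mu$ at all big factors outside $N/M$.*

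The group $N$ centralizes all higher chief factors, so their marks are unchanged. Go down the chief factors inside $M$, starting with $h'=h$. At a big factor $T$ of the current chief factor $N'/M'$, the mark $(\mu^{h'})_T$ is $T$-conjugate to $\mu_T$. For linear factors and for order marks, this holds by transitivity. Otherwise $T$ is alternating and lies between $H_{\ell+1}$ and $H_\ell$. Then $h'\in H_\ell$ stabilizes a source of $T$ and acts evenly on it, so it induces an inner automorphism of $T$.

Multiplying $h'$ by a suitable element of $N'$ therefore restores all marks in $N'/M'$. It changes no higher marks. This proves the claim.

**Step 2: the stabilizer.** Compute $H(\mu,\mu)$. If it is not contained in $J$, we are done.

Otherwise, by the claim, $J$ contains every $h\in N$ that preserves the marks of the big factors in $N/M$. Since $N\not\le J$, the chief factor $N/M$ consists of big factors. Their marks are standard, so $J$ contains the preimage of each $Y_T$ in this chief factor. Choose a factor $T$ of $N/M$ that is not contained in $J/M$. Guess a source $\Delta$ of $T$ and its type. Lemma 9 applies.

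For $t\in T$, let $\mu[t]$ be obtained from $\mu$ by replacing $\mu_T$ with $\mu_T^t$. By the claim, $H(\mu,\mu[t])$ contains an element of $N$ that maps to $t$. By Lemma 8, it now suffices to compute $\mu[t]$ for one $t\in T$ outside $J/M$.

**Step 3: alternating type.** Some 3-cycle $t$ lies outside $J/M$. Guess its action on $\Delta$, apply it to the standard mark, and copy the result to the attached coordinates by Lemma 9. This gives $\mu[t]$.

**Step 4: linear type.** The group $T\cap(J/M)$ is a nontrivial proper subgroup of $T$ normalized by $J_\Delta$. Hence $J^\Delta$ does not contain $\mathrm{SL}(F/E)$. By Lemma 3, the linear part of $J^\Delta$ normalizes a field $E'$ with
$$E<E'\le F.$$
Indeed, if $J^\Delta$ is solvable, take $E'=F$. Otherwise $J^\Delta$ has linear type over some $E'\ne E$. The perfect group $\mathrm{SL}(F/E')$ normalizes $E$, hence centralizes it, and so $E\subset E'$. Guess $E'$.

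Let $x$ be as in Lemma 9. We construct a field $F'$ of order $q$ such that
$$E\subset F'\subset\mathrm{End}_E(F),\qquad x\text{ normalizes }F',\qquad E'\not\subseteq F'.\tag{5}$$
Let $e$ be the order of $x^{r-1}\in E^\times$. The conjugates of $x$ over $E$ are its multiples by powers of $x^{r-1}$. So $E_0=E[x]$ has degree $e$ over $E$, and $x^e\in E$.

*Case $E'\not\subseteq E_0$.* Then $E_0\ne F$. The perfect group $\mathrm{SL}(F/E_0)$ does not centralize $E'$, so it does not normalize $E'$. Find an elementary generator $g$ of this group with $(E')^g\ne E'$, and put $F'=F^g$. Then $x$ centralizes $F'$. The only subfield of $F'$ of order $|E'|$ is $(E')^g$, so (5) holds.

*Case $E'\subseteq E_0$.* Let $\phi\in\mathrm{Gal}(F/E)$ have order $e$. Choose $a\in F$ whose norm to the fixed field of $\phi$ is $x^e$. The $E$-linear map $y:v\mapsto av^\phi$ satisfies $y^e=x^e$. Thus $x$ and $y$ have the same irreducible minimal polynomial over $E$. By linear algebra we find $g\in\mathrm{GL}(F/E)$ with $y^g=x$. Put $F'=F^g$.

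Since $y$ normalizes $F$, the element $x$ normalizes $F'$. By independence of field automorphisms, $1,y,\dots,y^{e-1}$ are linearly independent over $F$. So $F\cap E[y]=E$, and therefore $F'\cap E_0=E$. Again (5) holds.

Let $t\in T$ carry the standard mark to the mark defined by $F'$. As $E'\not\subseteq F'$, the element $t$ does not normalize $E'$, so $t\notin J/M$. As $x$ normalizes $F'$, the ambiguity in Lemma 9(3) does not affect the image of this mark on any attached coordinate. We can therefore compute $\mu[t]$. This completes the algorithm for $G^{(2)}$.

**Higher closures.** On a big coordinate $\Delta$, the group induced by $G^{(3)}$ has the same orbits on triples as $G^\Delta$. To see this, use triples of points whose child blocks differ only in the coordinate $\Delta$. These orbits have length at most $dq^2$. In contrast, $\mathrm{Alt}(q)$ and $\mathrm{ASL}_n(r)$, $n\ge2$, each have an orbit on triples of length at least $q^{5/2}/2$. By Lemma 3, $G^{(3)}$ preserves the marking $\mu_0$ consisting of the standard marks. For $k\ge3$ we obtain $G^{(k)}$ by applying (F1) to $H(\mu_0,\mu_0)$, with $\Omega^k$ coloured by the $G$-orbits. ∎

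## 8. Completion of the proof of Theorem B

The alternating groups occur because $\mathrm{AGL}_1(q)^{(2)}=\mathrm{Sym}(q)$.

For $\mathrm{PSL}_n(r)$, let $E=\mathbb F_r$ and $F=\mathbb F_{r^n}$, and let $\mathrm{Tr}:F\to E$ be the trace. Put $\Omega=\{1,2\}\times F\times E$. Let $G$ be generated by the interchange of the two sides and the following maps, where $a\in F$, $m\in F^\times$ and $z\in E$:
$$\begin{aligned}
(1,x,s)&\mapsto(1,x+a,s), &(2,y,t)&\mapsto(2,y,t-\mathrm{Tr}(ay));\\
(1,x,s)&\mapsto(1,mx,s), &(2,y,t)&\mapsto(2,m^{-1}y,t);\\
(1,x,s)&\mapsto(1,x,s+z), &(2,y,t)&\mapsto(2,y,t-z).
\end{aligned}$$
The group $G$ is transitive. It is solvable because it lies in $(E\wr\mathrm{AGL}_1(F))\wr C_2$. It preserves the following data:

- the partition into two sides, and the partition into fibres $\{i\}\times\{x\}\times E$;
- differences of last entries within a fibre;
- the value $s+t+\mathrm{Tr}(xy)$ on pairs from opposite sides.

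The generators show that the stabilizer of $(1,0,0)$ is transitive on $\{1\}\times F^\times\times E$ and on each set $\{2\}\times F\times\{t\}$. So these data describe the orbits on pairs completely, and $G^{(2)}$ is the group of all permutations preserving them. In particular, it contains $\mathrm{GL}_n(r)$, acting naturally on $x$ and dually on $y$.

Conversely, an element of $G^{(2)}$ that preserves each side has the form
$$(1,x,s)\mapsto(1,\varphi(x),s+f(x)),\qquad(2,y,t)\mapsto(2,\psi(y),t+g(y)),$$
where
$$\mathrm{Tr}(\varphi(x)\psi(y))+f(x)+g(y)=\mathrm{Tr}(xy).$$
After multiplying by an element of $G$, we may assume $\varphi(0)=\psi(0)=0$. Substituting $x=0$ and $y=0$ shows that $f(x)+g(y)=0$ identically. Since the trace form is nondegenerate, $\varphi$ is $E$-linear.

Thus a subgroup of index 2 in $G^{(2)}$ induces exactly $\mathrm{AGL}_n(r)$ on the fibres of the first side. Hence $\mathrm{PSL}_n(r)$, whenever it is simple, is a composition factor of $G^{(2)}$. ∎
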